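\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Infinitely many geometric triangulations from two cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an orientable hyperbolic $3$--manifold of finite volume with at
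least two cusps has infinitely many geometric ideal triangulations. This gives a
short proof of the theorem of Futer, Hamilton, and Hoffman on geometric
triangulations of finite covers and of their long Dehn fillings. The
triangulations come from a dimension count due to Ge, which we extend to
decompositions in which a whole neighborhood of one cusp is a single convex cell.
\end{abstract}

\maketitle

\section{Introduction}

Call a hyperbolic $3$--manifold \emph{cusped} if it is connected, complete, of
finite volume, and not compact. A \emph{geometric ideal triangulation} cuts such
a manifold into finitely many ideal hyperbolic tetrahedra, none of them flat,
that meet face to face; see Definition~\ref{Def:Decomposition}. A triangulation of
this kind records the metric in a finite list of cross-ratios. It is the starting
point of Thurston's approach to Dehn filling \cite{Thurston} and of many
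computations with hyperbolic structures. Futer, Hamilton, and Hoffman
\cite[Conjecture 1.1]{FHH} paired the classical existence problem with a stronger
one.

\begin{conj}\label{Conj:Triangulation}
Every cusped hyperbolic $3$--manifold has
\begin{enumerate}
\item a geometric ideal triangulation;
\item infinitely many geometric ideal triangulations.
\end{enumerate}
\end{conj}

Epstein and Penner \cite{EP} cut any cusped manifold into convex ideal polyhedra.
Each polyhedron is easy to triangulate, but the choices must agree across faces.
Luo, Schleimer, and Tillmann \cite{LST} arranged this in a finite cover. Ge
\cite{Ge} has recently arranged it in the manifold itself, which settles part~(1).
Dadd and Duan \cite{DD} proved part~(2) for the figure--$8$ knot complement. The
main theorem of \cite{FHH} is the following virtual form of part~(2), and our
purpose is to give a short proof of it.

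\begin{thm}[Futer--Hamilton--Hoffman]\label{Thm:Main}
For every horocusp $A$ in a cusped hyperbolic $3$--manifold $M$, one can find a
finite cover $\widehat M$ of $M$, containing a lift $\widehat A$ of $A$, such that:
\begin{itemize}
\item $\widehat M$ has infinitely many geometric ideal triangulations.
\item So does the Dehn filling $\widehat M(s)$, whenever the slope $s$ on
$\bdy \widehat A$ is long enough.
\end{itemize}
\end{thm}

Here a \emph{horocusp} is an embedded end isometric to a horoball modulo a
rank-two group of translations, and a \emph{lift} of $A$ is a component of its
preimage that covers it with degree one.

The original proof climbs a tower of four covers. It uses separability of double
cosets \cite{HWZ}, a conjugacy separability theorem proved by algebraic number
theory, and the triangulated solid tori of Gu\'eritaud and Schleimer \cite{GS}.
We use none of these. We show instead that the number of cusps is all that
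matters.

\begin{thm}\label{Thm:TwoCusps}
Every orientable cusped hyperbolic $3$--manifold with at least two cusps has
infinitely many geometric ideal triangulations.
\end{thm}

To our knowledge, this statement is new. It shows that in Theorem~\ref{Thm:Main}
one may take any orientable finite cover that has at least three cusps and
contains a lift of $A$, and any slope whose filling is hyperbolic. We do not
address the other results of \cite{FHH}, on trees of Pachner moves and on
conjugacy separability.

\subsection{Proof strategy}
Place one cusp of $M$ at $\infty$ in the upper half-space model, and make its
horocusp very small. If $M$ has another cusp, the Epstein--Penner cells at $\infty$
merge into one convex cell, which we call a \emph{cap}. Its vertices in $\C$ form a
doubly periodic set. This is done in Section~\ref{Sec:Decompositions}.

In Section~\ref{Sec:Heights}, we subdivide cells by assigning heights to their
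vertices. For neighboring subdivisions to match, the heights need only satisfy
some linear equations. On the cap, we allow heights that are the sum of a periodic
function and a quadratic form. Euler's formula then shows that the unknowns
outnumber the equations by at least two.

In Section~\ref{Sec:SeveralCusps}, we use those two dimensions to make the
quadratic form degenerate along an irrational direction of the cusp torus.
Positive definite forms approaching this one give triangulations of $M$, and no
tetrahedron at $\infty$ can survive to the limit. This proves
Theorem~\ref{Thm:TwoCusps}. Section~\ref{Sec:Covers} deduces
Theorem~\ref{Thm:Main} in a few lines.

\subsection{Old and new tools}
The idea of finding infinitely many triangulations inside a convex neighborhood of
one cusp comes from \cite{FHH}, whose \emph{drilled ananas} is modeled on a cap
with one orbit of vertices in $\C$. Lemma~\ref{Lem:CapExists} is the shrinking
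argument of Gu\'eritaud and Schleimer \cite[Section 4.1]{GS}, without their
assumption of a unique shortest path. Subdivision by heights is classical
\cite{DRS}, and varying the quadratic form in a periodic Delaunay decomposition
goes back to Voronoi \cite{Voronoi}. For finite polyhedra, the count in
Lemma~\ref{Lem:Count} and its consequence, Proposition~\ref{Prop:Ge}, are due to
Ge \cite[Section 3]{Ge}; we include their proofs. The new steps are the extension
of this count to a cap, and the degeneration in Section~\ref{Sec:SeveralCusps}.

Beyond elementary convex geometry, the proofs quote three standard theorems: the
Epstein--Penner decomposition, residual finiteness of finitely generated linear
groups, and hyperbolic Dehn filling. Each is stated where it is needed.

\section{Polyhedral decompositions and caps}\label{Sec:Decompositions}

This section fixes definitions and constructs a decomposition with one infinite
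cell at a cusp. Until Section~\ref{Sec:Covers}, $M = \Hth/\Gamma$ is an orientable
cusped hyperbolic $3$--manifold.

For a closed set $X \subset \bdy \Hth$, let $\hull(X)$ be its convex hull in $\Hth$.
The ideal points of $\hull(X)$, when it is nonempty, are exactly the points of $X$,
which we call its \emph{vertices}. If $X$ is finite and does not lie on a circle,
then $\hull(X)$ is an \emph{ideal polyhedron}. The word \emph{face} always means a
two-dimensional face.

\begin{define}\label{Def:Decomposition}
A \emph{polyhedral decomposition} of $M$ is a locally finite, $\Gamma$--invariant
family of ideal polyhedra, called \emph{cells}, that fall into finitely many orbits
and have the following properties. The cells cover $\Hth$, their interiors are
disjoint, and each face of a cell is a face of exactly one other cell. If all cells
are tetrahedra, the family, or its image in $M$, is a \emph{geometric ideal
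triangulation}.
\end{define}

An element of $\Gamma$ that preserves an ideal polygon or polyhedron has a power
fixing three ideal points. As $\Gamma$ is torsion-free, such an element is trivial.

\begin{conv}\label{Conv:Coordinates}
Points of upper half-space are written $(z,t)$, with $z = x+iy \in \C$ and $t>0$.
We place a cusp $C$ of $M$ at $\infty$. The stabilizer of $\infty$ in $\Gamma$ is a
lattice $\Lambda \subset \C$ of translations. After a rotation, $\Lambda$ contains
no nonzero real number. The imaginary parts of its elements then form a subgroup of
$\R$ of rank two, so they are dense in $\R$. Fix $R>0$ such that every closed disk of
radius $R$ meets every coset of $\Lambda$.
\end{conv}

\begin{define}\label{Def:Cap}
A \emph{cap} is a set $N(V) = \hull(V \cup \{\infty\})$, where $V \subset \C$ is a
nonempty finite union of cosets of $\Lambda$. A \emph{capped decomposition} of $M$ is
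a family of cells as in Definition~\ref{Def:Decomposition}, except that one orbit
consists of the $\Gamma$--translates of a cap.
\end{define}

The shape of a cap is easy to describe. Take a circle that passes through at least
three points of $V$ and encloses none. Its radius is at most $R$, and the points of
$V$ on it span a \emph{Delaunay polygon}. These polygons tile $\C$ edge to edge.
Since $N(V)$ lies outside the hemisphere over each such circle, the part of $N(V)$
above a Delaunay polygon is the ideal pyramid with apex $\infty$ on the vertices of
that polygon. Thus $N(V)$ is the union of these \emph{Delaunay pyramids}, and its
faces are their bases.

In particular, $N(V)$ contains a horoball about $\infty$. Modulo $\Lambda$, its
faces, edges, and vertices in $\C$ form a cell structure on a torus. Its stabilizer
in $\Gamma$ is $\Lambda$, because $\infty$ is its only non-isolated vertex.

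\begin{thm}[Epstein--Penner \cite{EP}]\label{Thm:EP}
Choose disjoint horocusps, one in each end of $M$, and take their preimage in
$\Hth$. For $p \in \Hth$, let $X(p)$ be the set of centers of those horoballs whose
signed distance from $p$ is least. Then the three-dimensional sets of the form
$\hull(X(p))$ are the cells of a polyhedral decomposition of $M$.
\end{thm}

\begin{lem}\label{Lem:CapExists}
If $M$ has at least two cusps, then it has a capped decomposition.
\end{lem}

\begin{proof}
Choose disjoint horocusps, and consider the horoballs covering the cusps other than
$C$. Their Euclidean diameters are bounded. As they are disjoint, only finitely many
$\Lambda$--orbits have diameter above any given positive number. After a dilation,
which does not affect the statement, the largest have diameter $1$ and the rest have
diameter at most some $\delta<1$. Let $V$ be the set of centers of the largest ones.
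Now shrink the horocusp in $C$ until the horoball about $\infty$ is $\{t \geq T\}$
with $(1-\delta)T > R^2$, and the other horoballs covering $C$ have diameter at most
$\delta$.

The signed distances from $p=(w,t)$ to the horoball about $\infty$, and to a horoball
with center $z$ and diameter $d$, are respectively
\[
\log \frac{T}{t} \qquad \text{and} \qquad \log \frac{|w-z|^2+t^2}{d\,t}.
\]
Let $r \leq R$ be the Euclidean distance from $w$ to $V$. If $\infty \in X(p)$, then
$r^2+t^2 \geq T$. This inequality gives $(1-\delta)(r^2+t^2) > r^2$, that is,
$r^2+t^2 < t^2/\delta$. So whenever it holds, no horoball of diameter at most
$\delta$ is nearest to $p$. It follows that $X(p)$ contains both $\infty$ and another
point precisely when $r^2+t^2=T$. In that case, $X(p)$ consists of $\infty$ and the
points of $V$ nearest to $w$. Since $T>R^2$, every $w \in \C$ lies below such a
point $p$.

Hence the cells of Theorem~\ref{Thm:EP} with a vertex at $\infty$ are exactly the
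Delaunay pyramids of $V$. Each has just one vertex in the orbit $\Gamma\infty$, so
it lies in just one translate of $N(V)$. Merging the pyramids in each translate
erases the faces with a vertex in $\Gamma\infty$ and keeps all other faces. The
result is a capped decomposition.
\end{proof}

\section{Heights and subdivisions}\label{Sec:Heights}

In this section, we subdivide single cells by means of heights, and then count the
ways of doing this compatibly on all cells at once.

\begin{define}\label{Def:Height}
Regard $\bdy\Hth$ as the set of rays in the future light cone of $\R^{3,1}$. A
\emph{height} on $X \subset \bdy\Hth$ is a real function on the union of the rays in
$X$ that is homogeneous of degree one. It is \emph{linear} if it is the restriction
of a linear functional on $\R^{3,1}$.

Given a height $h$ on $X$ and a linear height $\ell$ with $\ell \leq h$ on $X$, the
set of points of $X$ where $\ell = h$ is a \emph{contact set}. Its convex hull is an
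\emph{$h$--cell}.
\end{define}

These notions are preserved by isometries, and adding a linear height to $h$ does
not change the $h$--cells. Modulo linear heights, the heights on the vertices of an
ideal polyhedron with $v$ vertices form a space of dimension $v-4$. For an ideal
$k$--gon, the dimension is $k-3$.

Choosing a vector on each ray turns heights into ordinary functions on $X$. We use
two choices. In \emph{Klein coordinates}, we take the vectors whose time coordinate is
$1$. Then $X$ lies in the unit sphere of $\R^3$, convex hulls are Euclidean, and
linear heights are affine functions on $\R^3$. In \emph{half-space coordinates}, we
take $(1+|z|^2,\,2x,\,2y,\,|z|^2-1)$ for $z \in \C$ and $(1,0,0,1)$ for $\infty$.
Translations of $\C$ preserve this choice, and the linear heights are the functions
\begin{equation}\label{Eqn:Linear}
\ell(z) = a|z|^2 + (\text{an affine function of } x,y), \qquad \ell(\infty)=a .
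\end{equation}
To pass to Klein coordinates, divide the value at each $z \in \C$ by $1+|z|^2$. All
formulas involving $z$ are written in half-space coordinates.

\begin{lem}\label{Lem:Regular}
Let $X \subset \bdy\Hth$ be closed and not contained in a circle. Let $h$ be a height
on $X$ that is bounded and lower semicontinuous in Klein coordinates, and suppose the
$h$--cells are locally finite in $\Hth$. Then the three-dimensional $h$--cells
subdivide $\hull(X)$ face to face. They cut each face $F$ of $\hull(X)$ into the
two-dimensional cells determined by the restriction of $h$ to the vertices of $F$.
\end{lem}

The hypotheses on $h$ are automatic when $X$ is finite.

\begin{proof}
Work in Klein coordinates. Let $Y,Y'$ be the contact sets of $\ell,\ell'$. Then
$\ell-\ell'$ is nonnegative on $Y$ and nonpositive on $Y'$, and on each of these sets
it vanishes exactly on $Y \cap Y'$. So if $Y \neq Y'$, the two cells lie on opposite
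sides of $\{\ell=\ell'\}$, and each meets this locus in $\hull(Y \cap Y')$. Thus
distinct three-dimensional cells are disjoint or meet in a common face or edge.

The set $E=\{(\xi,u) : \xi \in X,\ h(\xi) \leq u \leq \sup h\} \subset \R^3 \times \R$
is compact, hence so is its convex hull. Given an interior point $p$ of $\hull(X)$,
let $(p,u_0)$ be the lowest point above $p$ in the convex hull of $E$. Because $p$ is
interior, this convex set is supported from below at $(p,u_0)$ by the graph of an
affine function $\ell$. Then $\ell \leq h$ on $X$, and $(p,u_0)$ is a convex
combination of points of $E$ on the graph of $\ell$. So $p$ lies in an $h$--cell. By
local finiteness, the union of the three-dimensional $h$--cells is closed and dense
in $\hull(X)$, so it is all of $\hull(X)$.

Finally, let $X_F$ be the vertex set of a face $F$. For a contact set $Y$, we have
$\hull(Y) \cap F = \hull(Y \cap X_F)$, and $Y \cap X_F$ is a contact set of $h|_{X_F}$.
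These intersections cover $F$. The two-dimensional cells of $h|_{X_F}$ have disjoint
interiors, by the argument of the first paragraph, so all of them occur.
\end{proof}

\begin{lem}\label{Lem:CapSubdivision}
Let $N(V)$ be a cap, let $q \colon V \to \R$ be $\Lambda$--periodic with minimum $0$,
and put $V_0=q^{-1}(0)$. Let $B$ be a quadratic form in $x,y$ that is either zero or
positive definite. Define a height by
\[
h = B+q \ \text{ on } V, \qquad h(\infty)=0 .
\]
Then Lemma~\ref{Lem:Regular} applies, and gives a $\Lambda$--invariant subdivision of
$N(V)$ with finitely many orbits of cells. If $B=0$, one cell is the cap $N(V_0)$. All
other cells, in either case, are ideal polyhedra.
\end{lem}

\begin{proof}
In Klein coordinates, $h$ is bounded and nonnegative, and it vanishes at the only
non-isolated point $\infty$. So it is lower semicontinuous. Translation by an element
of $\Lambda$ changes $h$ by a linear height, so $\Lambda$ permutes the $h$--cells.

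Let $\ell \leq h$ be linear, as in \eqref{Eqn:Linear}. Evaluating at $\infty$ gives
$a \leq 0$. If $B=0$ and $a=0$, then $\ell$ is affine and bounded above on $V$, hence
constant on $\C$. The contact set is then $\{\infty\}$ or $V_0 \cup \{\infty\}$, and
the latter occurs for $\ell=0$.

In all other cases, the form $B' = B-a|z|^2$ is positive definite. Completing the
square gives a point $c \in \C$ such that
\[
h(z)-\ell(z) = B'(z-c)+q(z)+\text{constant} \qquad (z \in V).
\]
Choose $w \in V_0$ with $|w-c| \leq R$. A contact point $z \in V$ minimizes $h-\ell$
over $V$, so $B'(z-c) \leq B'(w-c)$. Let $\kappa^2$ be the ratio of the larger to the
smaller eigenvalue of $B$, with $\kappa=1$ if $B=0$. The corresponding ratio for $B'$
is at most $\kappa^2$, so $|z-c| \leq \kappa R$.

Thus every contact set, apart from $V_0 \cup \{\infty\}$ when $B=0$, meets $\C$ in a
subset of $V$ of diameter at most $2\kappa R$. These sets are finite and fall into
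finitely many $\Lambda$--orbits. The corresponding cells are locally finite, since
each projects vertically into the Euclidean convex hull of its vertices in $\C$.
\end{proof}

\subsection{Compatible heights}
Let $\PP$ be a polyhedral or capped decomposition of $M$. Let $P_1,\dots,P_m$
represent the orbits of ideal polyhedra in $\PP$, and let $N=N(V)$ be the cap, if
there is one.

\begin{define}\label{Def:System}
A \emph{height system} on $\PP$ consists of a height $h_i$ on the vertices of each
$P_i$, taken modulo linear heights. If $\PP$ is capped, it also includes
\begin{itemize}
\item a $\Lambda$--periodic function $q \colon V \to \R$, taken modulo constants, and
\item a quadratic form $Q = \alpha xy+\beta y^2$, with $\alpha,\beta \in \R$.
\end{itemize}
We give $V$ the height $Q+q$, and use $\Gamma$ to transport these heights to all other
cells. This is well defined modulo linear heights, because $P_i$ has trivial
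stabilizer and $\Lambda$ changes $Q+q$ only by affine functions. The system is
\emph{compatible} if, on the vertices of every face, the heights from the two
adjacent cells differ by a linear height.
\end{define}

Compatible systems form a vector space, and they can be used to refine $\PP$.

\begin{lem}\label{Lem:Refine}
Fix a compatible system on $\PP$, and subdivide each polyhedron by its height. If
$\PP$ is capped, normalize $\min q=0$, and suppose $\eps \geq 0$ is such that
$B=Q+\eps|z|^2$ is zero or positive definite. Subdivide $N$ as in
Lemma~\ref{Lem:CapSubdivision}, and its translates equivariantly.

If $\PP$ is capped and $B=0$, the result is a capped decomposition with cap $N(V_0)$.
Otherwise, it is a polyhedral decomposition. Each $P_i$ with $h_i \neq 0$ is cut into
at least two cells.
\end{lem}

\begin{proof}
By Lemmas~\ref{Lem:Regular} and~\ref{Lem:CapSubdivision}, each cell is subdivided face
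to face, and there are finitely many orbits of new cells. The subdivision induced on an
old face depends only on the height at its vertices, modulo linear heights. The faces of
$N$ have all their vertices in $V$, where $B+q$ and $Q+q$ differ by the linear height
$\eps|z|^2$. So compatibility ensures that the two subdivisions of every old face
agree. Finally, if $P_i$ is not cut, then its whole vertex set is a contact set, so
$h_i$ is linear.
\end{proof}

Let $v_i,e_i,f_i$ be the numbers of vertices, edges, and faces of $P_i$. Note that
$f_i \geq 4$, with equality only for a tetrahedron. If there is a cap, let $v,e,f$ be
the numbers of $\Lambda$--orbits of its vertices in $\C$, its edges, and its faces.

\begin{lem}\label{Lem:Count}
If $\PP$ has no cap, the space of compatible systems has dimension at least
$\frac12\sum_i (f_i-4)$. If $\PP$ is capped, it has dimension at least $2$.
\end{lem}

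\begin{proof}
The polyhedron $P_i$ contributes $v_i-4$ unknowns, and the cap contributes $(v-1)+2$.
Each $\Gamma$--orbit of $k$--gonal faces imposes $k-3$ linear equations. Since $\Gamma$
acts freely on faces, each orbit is represented exactly twice among the faces of the
$P_i$ and the $\Lambda$--orbits of faces of $N$. Charge half of its equations to each
representative. Then $P_i$ is charged $\frac12(2e_i-3f_i)$ equations, and the cap is
charged $\frac12(2e-3f)$. Euler's formulas $v_i-e_i+f_i=2$ and $v-e+f=0$ give
\[
(v_i-4)-\tfrac12(2e_i-3f_i) = \tfrac12(f_i-4),
\qquad
(v+1)-\tfrac12(2e-3f) = 1+\tfrac12 f .
\]
The dimension is at least the sum of these surpluses. Those of the polyhedra are
nonnegative, and that of the cap is greater than $1$.
\end{proof}

\begin{prop}[Ge \cite{Ge}]\label{Prop:Ge}
Every polyhedral decomposition of $M$ can be refined, without adding vertices, to a
geometric ideal triangulation.
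\end{prop}

\begin{proof}
If some cell is not a tetrahedron, Lemma~\ref{Lem:Count} gives a nonzero compatible
system, and Lemma~\ref{Lem:Refine} gives a proper refinement. Repeat. The process
stops, because each of the original $P_i$ has only finitely many subdivisions that use
no new vertices.
\end{proof}

\section{Manifolds with several cusps}\label{Sec:SeveralCusps}

We now prove Theorem~\ref{Thm:TwoCusps}, in two steps. The first finds a compatible
system whose quadratic form is $y^2$. The second approximates $y^2$ by positive
definite forms.

\begin{lem}\label{Lem:Degenerate}
If $M$ has at least two cusps, then some capped decomposition of $M$ carries a
compatible system with $Q=y^2$.
\end{lem}

\begin{proof}
Start with the capped decomposition of Lemma~\ref{Lem:CapExists}. As long as there is a
nonzero compatible system with $Q=0$, use it to refine the decomposition, by
Lemma~\ref{Lem:Refine} with $\eps=0$. If $q$ is not constant, this replaces $V$ by a set
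$V_0$ with fewer cosets. If $q$ is constant, the cap is unchanged and some polyhedron is
cut. The first alternative can occur only finitely often. After that, we are cutting a
fixed finite list of polyhedra without adding vertices, so the process stops.

In the final decomposition, the linear map that sends a compatible system to its form
$Q$ is injective. Its target has dimension $2$, and by Lemma~\ref{Lem:Count} its domain
has dimension at least $2$. Hence it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:TwoCusps}]
Take the decomposition and the compatible system from Lemma~\ref{Lem:Degenerate}, with
cap $N=N(V)$ and $\min q=0$. For each $\eps>0$, Lemma~\ref{Lem:Refine} gives a polyhedral
decomposition of $M$, in which $N$ is subdivided by the height
\[
h_\eps(z) = y^2+\eps|z|^2+q(z), \qquad h_\eps(\infty)=0 .
\]
By Proposition~\ref{Prop:Ge}, it refines to a geometric ideal triangulation $\TT_\eps$.

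Suppose there are only finitely many different $\TT_\eps$. Then one triangulation $\TT$
occurs for a sequence of values $\eps \to 0$. It divides $N$ into finitely many
$\Lambda$--orbits of tetrahedra. Since $N$ contains a horoball about $\infty$, one of
these tetrahedra has a vertex at $\infty$. Its other vertices $z_1,z_2,z_3 \in V$ are not
collinear, because the tetrahedron is not flat.

For each $\eps$ in the sequence, this tetrahedron lies in an $h_\eps$--cell. So there is a
linear height $\ell_\eps \leq h_\eps$ with equality at $\infty,z_1,z_2,z_3$. By
\eqref{Eqn:Linear}, equality at $\infty$ means that $\ell_\eps$ is an affine function of
$x,y$. It is therefore determined by its values at the $z_j$. As $\eps \to 0$, these
functions converge to an affine function $\ell$ with
\[
\ell \leq y^2+q \ \text{ on } V, \qquad \text{with equality at } z_1,z_2,z_3 .
\]
The strip $|y| \leq R$ contains points of $V$ with $x$ arbitrarily large, of either sign,
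and $y^2+q$ is bounded on these points. Hence $\ell$ does not depend on $x$. Completing
the square, we find $y_0 \in \R$ such that each $z_j$ minimizes
\[
(y-y_0)^2+q(z)
\]
over $V$. On the coset $z_j+\Lambda$, the function $q$ is constant, while $y$ takes values
arbitrarily close to $y_0$, by Convention~\ref{Conv:Coordinates}. So $z_j$ must lie on the
line $y=y_0$. This holds for $j=1,2,3$, contradicting the fact that the $z_j$ are not
collinear.
\end{proof}

\begin{rem}
The triangulations also fall into infinitely many combinatorial types, and hence into
infinitely many isotopy classes. Indeed, a combinatorial isomorphism between two geometric
ideal triangulations of $M$ induces a homeomorphism of $M$. By Mostow--Prasad rigidity, a
lift of this homeomorphism permutes the parabolic fixed points in the same way as a lift
of some isometry of $M$. That isometry carries one triangulation to the other, and $M$ has
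only finitely many isometries.
\end{rem}

\section{Covers and Dehn fillings}\label{Sec:Covers}

To deduce Theorem~\ref{Thm:Main}, we only need a cover with enough cusps. The next lemma
is a weak form of the separability of peripheral subgroups; compare Long \cite{Long}.

\begin{lem}\label{Lem:MoreCusps}
Let $A$ be a horocusp in a cusped hyperbolic $3$--manifold $M=\Hth/\Gamma$. Then some
finite cover of $M$ contains a lift of $A$ and has more cusps than $M$.
\end{lem}

\begin{proof}
By Mal'cev's theorem \cite{Malcev}, finitely generated linear groups are residually
finite. So a nontrivial commutator in $\Gamma$ survives under some surjection
$\varphi \colon \Gamma \to G$ onto a finite group, and $G$ is not abelian. The subgroup
$K=\pi_1(A)$ is abelian, so $\varphi^{-1}(\varphi(K))$ is a proper subgroup of finite
index that contains $K$. In the corresponding cover, one component of the preimage of $A$
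has degree one. The cover has degree greater than one, so there is another component.
Every other cusp of $M$ also has at least one cusp above it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The group $\pi_1(A)$ consists of translations, so $A$ lifts to the orientation cover, and
we may assume that $M$ is orientable. Two applications of Lemma~\ref{Lem:MoreCusps} give a
finite cover $\widehat M$ with at least three cusps that contains a lift $\widehat A$
of~$A$.

By Thurston's hyperbolic Dehn filling theorem \cite[Theorem 5.8.2]{Thurston} (see also
\cite{PP}), the manifold $\widehat M(s)$ has a complete hyperbolic metric of finite volume
for all but finitely many slopes $s$ on $\bdy\widehat A$, hence for all sufficiently long
ones. It is orientable and has at least two cusps. Theorem~\ref{Thm:TwoCusps} now applies
to $\widehat M$ and to each such $\widehat M(s)$.
\end{proof}

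The second cusp in Theorem~\ref{Thm:TwoCusps} was needed only in
Lemma~\ref{Lem:CapExists}, to supply the vertices of a cap. Our argument therefore leaves
Conjecture~\ref{Conj:Triangulation}(2) open for manifolds with one cusp, including the
figure--$8$ sister manifold considered in \cite{DD}.

\end{document}
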